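\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\Fb}{\overline F}
\newcommand{\ev}{\mathrm{ev}}
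\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title{The Gysin kernel of a very general curve on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, up to torsion, the kernel of $\Jac(C)\to\CH_0(S)$ when $S$ is any smooth complete intersection surface of general type and $C$ is a very general hypersurface section of degree $d\geq 4$. It comes from line bundles on $S$ and from the points where $C$ meets constant cycle curves. In large degree, the result extends to all surfaces whose canonical map is a birational morphism. If $p_g(S)>0$ and $S$ is not of general type, the kernel has infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

A smooth curve $C$ on a smooth complex projective surface $S$ has a push-forward map $\Jac(C)\to\CH_0(S)$, and a basic problem on zero-cycles is to find its kernel $G(C)$, the \defi{Gysin kernel}. If $p_g(S)>0$ and $C$ is a very general hyperplane section, then Mumford's theorem \cite{Mum68} and a monodromy argument show that $G(C)$ is countable \cite{Voi03,BG20}, but they do not say which countable group it is. Voisin proved that it is the torsion subgroup for very general plane sections of a \emph{very general} surface of large degree in $\PP^3$ \cite{Voi94}. For a given surface the problem has remained open.

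There are two evident sources of elements of $G(C)$ for $C$ in a very ample linear system $|\cL|$. The first is restriction from
\[N_\cL=\{M\in\Pic(S)\mid M\cdot\cL=0\text{ in }\CH_0(S)\}.\]
For the second, call an integral curve $\Gamma\subset S$ \defi{$\cL$-constant} if for all $x,y\in\Gamma$ we have $x-y=M_{x,y}\cdot\cL$ in $\CH_0(S)$ for some $M_{x,y}\in\Pic^0(S)$. Rational curves are examples, and if $q(S)=0$ these are exactly the constant cycle curves of Huybrechts \cite{Huy14}. Such a curve contributes the classes
\begin{equation}\label{eqn:classes}
x-y-M_{x,y}|_C\in G(C),\qquad x,y\in\Gamma\cap C.
\end{equation}

We prove a theorem of Noether--Lefschetz type, which says that on a canonical surface nothing else occurs:

\begin{thm}[Lemma~\ref{lem:positivity}, Theorems~\ref{thm:kernel} and~\ref{thm:infinite}]\label{thm:main}
Let $S$ be a smooth complex projective surface with $p_g(S)>0$, $\cL$ a very ample line bundle on $S$, and $C\in|\cL|$ very general.
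\begin{enumerate}
\item\label{item:formula} Suppose that either
\begin{enumerate}
\item $S\subset\PP^n$ is a complete intersection of general type and $\cL=\cO_S(d)$ with $d\geq4$, or
\item the canonical map of $S$ is birational onto its image, this map is a morphism or $p_g(S)\geq 11$, and $\cL$ is a sufficiently high power of an ample line bundle.
\end{enumerate}
Then $G(C)\otimes\QQ$ is spanned by the image of $N_\cL$ and the classes~\eqref{eqn:classes}, and
\[\rank G(C)=\rank N_\cL+\sum_{\Gamma\ \cL\text{-constant}}(\cL\cdot\Gamma-1).\]
\item\label{item:infinite} If $S$ is not of general type, then $G(C)$ has infinite rank.
\end{enumerate}
\end{thm}

There is no generality assumption on $S$, and the sum is allowed to be infinite. The bound $d\geq4$ is sharp, for the same reason as in the classical Noether--Lefschetz theorem (Remark~\ref{rem:sharp}). The condition $p_g\geq11$ serves only to control the base points of $|K_S|$. Our method does not treat surfaces of general type whose canonical map is not birational.

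If $q(S)=0$, then $G(C)$ contains all torsion points by Roitman's theorem \cite{Roi80}. So for a regular surface as in part~\eqref{item:formula}, $G(C)$ is the torsion subgroup if and only if $N_\cL$ is finite and $S$ has no constant cycle curve. This is the case for a very general surface of degree $\geq6$ in $\PP^3$, which has Picard group $\ZZ$ and no two distinct rationally equivalent points \cite{Voi94,CLS21}.

\subsection{Comparison with previously known results}
\begin{enumerate}
\item The closest result is Voisin's theorem \cite{Voi94} quoted above. It uses infinitesimal invariants for a family in which $S$ varies, so it does not apply to a fixed surface. For fixed $S$, the works \cite{BG20,SW24,Sch25,GZ26} show, in various settings, that $G(C)$ is either countable or a countable union of translates of the vanishing part of $\Jac(C)$. Guletski\u\i\ and Zhang also show that a countable kernel consists of points algebraic over the field of definition \cite[Theorem C]{GZ26}. To our knowledge, Theorem~\ref{thm:main}\eqref{item:formula} is the first determination of $G(C)\otimes\QQ$ on a prescribed surface with $p_g>0$.
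\item The preprint \cite{Ban18} asserts that a countable Gysin kernel is always torsion, in particular on a K3 surface. Theorem~\ref{thm:main} shows that this is not so. The argument there treats the elements of the kernel as monodromy invariant, which they need not be. The rational equivalences used for Theorem~\ref{thm:main}\eqref{item:infinite}, which come from torsion points, are well known; see for instance \cite{Huy14} and Voisin's appendix to it.
\end{enumerate}

\subsection{Outline}
An element of $G(C)$ spreads out to a multisection of the relative Jacobian over $|\cL|$. Sections come from divisors on $S$ \cite{Ner52,Ji24}, so the difficulty lies in multisections of unbounded degree. By Mumford's theorem, the abelian integrals of such a multisection satisfy linear differential equations with constant coefficients. Equations of this type for periods go back to \cite{GKZ90,LSY13}, and their relation with projective duality is that of the Radon transform \cite{Bry86}. The equations force each branch divisor to be dual to a point or a curve of $S$. We then specialize $C$ to a curve with a node at that point or on that curve. A local computation there shows that all the ramification is accounted for by intersection points with fixed curves, and once these are removed we are left with a section.

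Section~\ref{sec:prelim} sets up the generic curve and the positivity that we need. Theorem~\ref{thm:main}\eqref{item:formula} is proved in Section~\ref{sec:kernel}, and Theorem~\ref{thm:main}\eqref{item:infinite} in Section~\ref{sec:infinite}.

\section{Preliminaries}\label{sec:prelim}

We first describe the known points on the Jacobian of the generic curve (\S\ref{sec:generic}) and compare the generic curve with a very general one (\S\ref{sec:vg}). In \S\ref{sec:positivity} we extract what is needed from the hypotheses of Theorem~\ref{thm:main}\eqref{item:formula}.

Throughout, $S$ is a smooth connected complex projective surface with $p_g>0$, $\cL$ is very ample, and $V=H^0(S,\cL)$. Thus $S\subset\PP^N=\PP(V^*)$ and $|\cL|=\PP(V)$. We write $C_s$ for the curve defined by $s\in V$, $Z^\vee\subset|\cL|$ for the dual of a variety $Z\subset\PP^N$, and $\Delta=S^\vee$. A subvariety of $|\cL|$ and its cone in $V$ are given the same name. The subscript $\QQ$ or $\CC$ denotes tensor product.

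\subsection{The generic curve}\label{sec:generic}
For smooth $C_s$, let $A_s$ be the quotient of $\Jac(C_s)$ by the image of $\Pic^0(S)$. The residue $\psi\mapsto\Res(\psi/s)$ identifies
\begin{equation}\label{eqn:cotangent}
H^0(A_s,\Omega^1)=H^0(S,K_S\otimes\cL)/sH^0(S,K_S),
\end{equation}
and this is nonzero because $p_g>0$. The local system $H$ with fibers $H_1(A_s,\CC)$ is isomorphic to the vanishing homology.

We use the following facts from Lefschetz theory \cite[Chapters 2--3]{Voi03}. The variety $\Delta$ is an irreducible hypersurface whose general point is a curve with one node. The vanishing cycles $\delta$ span $H$ and are conjugate up to sign, and the intersection form on $H$ is nondegenerate. In particular $\delta\neq0$, so the general nodal curve is integral. By the Picard--Lefschetz formula, $H$ is irreducible and has no nonzero vector with finite orbit.

Let $F=\CC(|\cL|)$. Let $C_\eta$ and $A$ be the generic curve and the generic abelian variety over $F$, and let $C_{\overline\eta}$ be the base change of $C_\eta$ to $\Fb$. The next lemma is a form of N\'eron's description of sections of a relative Jacobian; see \cite{Ner52}, \cite[\S3.1]{Ji24} and \cite[Proposition 9]{KS25}.

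\begin{lem}\label{lem:sections}
Restriction gives an isomorphism $\Pic(S)\cong\Pic(C_\eta)$, and it identifies $A(F)_\QQ$ with the orthogonal complement of $\cL$ in $\NS(S)_\QQ$.
\end{lem}

\begin{proof}
The universal curve $\mathcal C=\{(x,s)\in S\times V\mid s(x)=0\}$ is a vector bundle over $S$, so $\Pic(\mathcal C)=\Pic(S)$. Its fibers over $V$ are integral outside codimension $2$. Hence a prime divisor of $\mathcal C$ that does not dominate $V$ is the pullback of a hypersurface, and is principal. The first claim follows because $\CC(V)$ is purely transcendental over $F$. The second follows because $\Jac(C_\eta)(F)_\QQ=\Pic^0(C_\eta)_\QQ$ and every $F$-point of $\Pic^0(S)$ is constant.
\end{proof}

For an integral curve $\Gamma\subset S$ with $\cL\cdot\Gamma\geq2$, let $E_\Gamma\subset A(\Fb)_\QQ$ be the span of the differences of points of $\Gamma\cap C_{\overline\eta}$. We use the symmetric group as in Voisin's proof of independence of intersection points \cite[Proposition 4.6]{Ji24}.

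\begin{lem}\label{lem:independence}
The Galois modules $E_\Gamma$ are irreducible, nontrivial and pairwise non-isomorphic, and $\dim E_\Gamma=\cL\cdot\Gamma-1$. The module $E_\Gamma$ is ramified along $\Gamma^\vee$, and otherwise at most along hyperplanes dual to singular points of $\Gamma$.
\end{lem}

\begin{proof}
The Galois group acts on $\Gamma\cap C_{\overline\eta}$ as the full symmetric group, and inertia along $\Gamma^\vee$ is a transposition \cite[III.1]{ACGH}. The intersection is transverse outside $\Gamma^\vee$ and the stated hyperplanes. The degree zero part of the permutation representation is irreducible, and $\Gamma^\vee$ determines $\Gamma$ by biduality. So it is enough to show that $E_\Gamma\neq0$.

Let $s_0\in\Gamma^\vee$ be general. As $\Gamma^\vee\neq\Delta$, the curve $C_{s_0}$ is smooth, and it is simply tangent to $\Gamma$ at a point $x$. For general $s$ near $s_0$, let $p_1,p_2\in\Gamma\cap C_s$ be the two points near $x$. Integration along the short path from $p_2$ to $p_1$ gives a logarithm of $p_1-p_2\in A_s$ that tends to $0$ as $s\to s_0$. If $p_1-p_2$ were torsion in $A(\Fb)$, this logarithm would vanish identically. But $K_S\otimes\cL$ has a section, so it is globally generated \cite{SV87}, and the short integral of $\Res(\psi/s)$ is nonzero if $\psi(x)\neq0$.
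\end{proof}

\subsection{Very general curves}\label{sec:vg}
Intersection with $\cL$ induces an isogeny $\Pic^0(S)\to\Alb(S)$. Hence $N_\cL\cap\Pic^0(S)$ is finite and $N_\cL$ is finitely generated. Put
\[\overline{\CH}_0(S)=\CH_0(S)/\cL\cdot\Pic^0(S),\qquad \overline G(C_s)=\ker\big(A_s\to\overline{\CH}_0(S)\big).\]
The map $G(C_s)\to\overline G(C_s)$ is surjective with finite kernel, and the same holds for $C_{\overline\eta}\subset S_{\Fb}$.

Fix a countable algebraically closed field $k_0\subset\CC$ over which $S$, $\cL$ and the elements of $N_\cL$ are defined. A very general $C\in|\cL|$ is generic over $k_0$. There is then an isomorphism $\Fb\cong\CC$ over $k_0$ that identifies $(S_{\Fb},C_{\overline\eta})$ with $(S,C)$.

\begin{lem}\label{lem:constant}
Every $\cL$-constant curve is defined over $k_0$. An integral curve $\Gamma$ with $\cL\cdot\Gamma\geq2$ is $\cL$-constant if and only if $E_\Gamma\subset\overline G(C_{\overline\eta})_\QQ$.
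\end{lem}

\begin{proof}
Suppose that an $\cL$-constant curve is not defined over $k_0$. Its conjugates under $\mathrm{Aut}(\CC/k_0)$ are $\cL$-constant, they meet a fixed smooth curve $C_0\in|\cL|$, and they cover the $k_0$-generic points of $S$. These points generate $\CH_0(S)$. So $\CH_0(S)$ is supported on $C_0$, contrary to Mumford's theorem \cite[Theorem 10.17]{Voi03}. This proves the first claim, and the isomorphism $\Fb\cong\CC$ then gives ``only if''.

Conversely, two distinct points $x,y$ of $\Gamma\cap C_{\overline\eta}$ form a generic point of $\Gamma\times\Gamma$. If $n(x-y)=0$ in $\overline{\CH}_0(S_{\Fb})$ with $n>0$, then by specialization $n(x-y)=0$ in $\overline{\CH}_0(S)$ for general complex points $x,y\in\Gamma$. These differences generate the Jacobian of the normalization of $\Gamma$. That group is divisible, so its image in $\overline{\CH}_0(S)$ is zero.
\end{proof}

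\subsection{Positivity}\label{sec:positivity}
Let $\Sigma\subset\PP(V^*)$ be the set of $[\xi]$ for which there is a nonzero $c\in H^0(K_S)^*$ such that $c\otimes\xi$ vanishes on the kernel of the multiplication map
\[H^0(K_S)\otimes V\to H^0(K_S\otimes\cL).\]
This is a closed set containing $S$. It will bound the characteristic variety of our differential equations.

\begin{assumption}\label{assumption}
The bundle $\cL$ is a tensor product of two very ample line bundles, and $S$ is an irreducible component of $\Sigma$.
\end{assumption}

\begin{lem}\label{lem:positivity}
Assumption~\ref{assumption} holds in both cases of Theorem~\ref{thm:main}\eqref{item:formula}.
\end{lem}

\begin{proof}
Only the condition on $\Sigma$ needs proof.

(a) Let $S$ have multidegree $e_1\geq\dots\geq e_m\geq2$. Then $K_S=\cO_S(k)$ with $k=\sum(e_i-1)-3\geq1$, so $k+d\geq e_1$. By projective normality, a pair $(c,\xi)$ as above gives a nonzero functional $\beta$ on polynomials of degree $k+d$. It kills the ideal of $S$, and $\beta(fg)=c(f)\xi(g)$ for $f,g$ of degrees $k,d$.

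View $\beta$ as a form in the dual variables. Its derivatives of order $k$ are all multiples of $\xi$. A nonzero derivative of order $k-1$ therefore depends on a single linear form $\ell$, and $\xi$ is a multiple of $\ell^d$. Every constant vector field that kills $\ell$ now kills $\beta$, so $\beta$ is a multiple of $\ell^{k+d}$. That is, $\beta$ and $\xi$ are evaluations at a point of $\PP^n$. This point lies on $S$ because $k+d\geq e_1$. Hence $\Sigma=S$.

(b) Let $\phi$ be the canonical map, and let $\mu(y)$ be the minimal number of generators of the base ideal of $|K_S|$ at $y$. It equals $1$ wherever $\phi$ is defined. We claim that $\mu(y)<p_g$ for all $y$. If not, then by the Hilbert--Burch theorem the moving part $M$ of $|K_S|$ has a base point of multiplicity $\geq p_g-1$. The canonical image has degree $\geq p_g-2$, so the Bogomolov--Miyaoka--Yau inequality gives
\[(p_g-1)^2+p_g-2\leq M^2\leq K_{S_{\min}}^2\leq 9(p_g+1).\]
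This forces $p_g\leq10$, contrary to the hypothesis.

Let $\cM=\ker(H^0(K_S)\otimes\cO_S\to K_S)$. Each nonzero $c$ gives a map $\cM\to\cO_S$. Denote its kernel by $\cM_c$, its image by $\mathfrak a_c$, and the subscheme defined by $\mathfrak a_c$ by $Z_c$. The sheaves $\cM_c$ form a bounded family, so we may assume that $H^1(\cM_c\otimes\cL)=0$ for all $c$ and that $\cM\otimes\cL$ is globally generated. Then $c\otimes\xi$ kills $H^0(\cM\otimes\cL)$ if and only if $\xi$ kills $H^0(\mathfrak a_c\otimes\cL)$. Thus $\Sigma$ is the union of the linear spans $\langle Z_c\rangle$. Moreover $\langle Z_c\rangle\cap S=Z_c$, because $\mathfrak a_c\otimes\cL$ is globally generated.

Choose a dense open $S^\circ\subset S$ on which $|K_S|$ has no base points and $\phi$ is an embedding. Let $\Theta$ be the closed set of $[c]$ with $Z_c\not\subset S^\circ$. For fixed $y$, the $[c]$ with $y\in Z_c$ form a linear space of dimension $\mu(y)-1$. So $\Theta$ lies in a finite union of curves and proper linear subspaces, and it does not contain the canonical image. For $[c]\notin\Theta$, the scheme $Z_c$ is a fiber of $\phi|_{S^\circ}$, so it is empty or a reduced point. Hence $\Sigma$ is the union of $S$ and the closed set $\bigcup_{[c]\in\Theta}\langle Z_c\rangle$, and the latter misses $S^\circ\setminus\phi^{-1}(\Theta)$.
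\end{proof}

\section{The kernel on canonical surfaces}\label{sec:kernel}

This section is devoted to the following form of Theorem~\ref{thm:main}\eqref{item:formula}.

\begin{thm}\label{thm:kernel}
Under Assumption~\ref{assumption}, let $C\in|\cL|$ be very general. Then
\[G(C)_\QQ\cong(N_\cL)_\QQ\oplus\bigoplus_{\Gamma\ \cL\text{-constant}}\QQ^{\cL\cdot\Gamma-1},\]
where the first summand is embedded by restriction and the others are spanned by the classes~\eqref{eqn:classes}.
\end{thm}

Call a class in $A(\Fb)_\QQ$ \defi{isotropic} if a nonzero multiple of it is represented by a degree zero divisor $\sum n_ix_i$ on $C_{\overline\eta}$ such that
\[\sum n_i\,x_i^*\omega=0\ \text{ in }\Omega^2_{\Fb/\CC}\qquad\text{for all }\omega\in H^0(S,K_S).\]
The isotropic classes form a Galois-stable subspace. It contains $A(F)_\QQ$ and every $E_\Gamma$, since a $2$-form vanishes on a curve. Theorem~\ref{thm:kernel} will follow from the converse.

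\begin{prop}\label{prop:isotropic}
Under Assumption~\ref{assumption}, the space of isotropic classes is $A(F)_\QQ\oplus\bigoplus_\Gamma E_\Gamma$, where $\Gamma$ runs over all integral curves on $S$.
\end{prop}

We introduce the logarithms of multisections in \S\ref{sec:logs}, study their differential equations in \S\ref{sec:pde}, and bound their ramification in \S\ref{sec:ramification}. Both statements are proved in \S\ref{sec:proofs}. Assumption~\ref{assumption} is in force throughout.

\subsection{Logarithms}\label{sec:logs}
Let $E\subset A(\Fb)_\QQ$ be a finite-dimensional Galois-stable space of isotropic classes. The Galois group acts on it through a finite quotient. A \defi{branch divisor} of $E$ is an irreducible hypersurface of $|\cL|$ whose inertia acts nontrivially. Let $U\subset V$ be the complement of $\Delta$ and the branch divisors. By purity, the splitting field of $E$ defines a finite \'etale cover $T\to U$.

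Choose a Galois-stable, torsion-free, finitely generated subgroup $\Lambda\subset A(\Fb)$ that spans $E$. As $T$ is smooth, the elements of $\Lambda$ extend to sections of the abelian scheme $A_T$. Locally on $U$, take the preimage of $\Lambda$ under the exponential map, and tensor it with $\CC$. We obtain an extension of local systems
\[0\to H\to\VV\to E_\CC\to0.\]
By~\eqref{eqn:cotangent}, a local section $v$ of $\VV$ defines a holomorphic function $\lambda_v$ with values in $H^0(K_S\otimes\cL)^*$. Explicitly, $\lambda_v$ is a linear combination of functions
\begin{equation}\label{eqn:log}
\psi\mapsto\int_{\gamma_s}\Res(\psi/s),
\end{equation}
where $\gamma_s\subset C_s$ is a $1$-chain whose boundary represents an element of $\Lambda$. In particular, $\lambda_v$ is homogeneous of degree $-1$ in $s$.

\begin{lem}\label{lem:local}
Let $t$ be a local equation at a general point of a component $D$ of $V\setminus U$.
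\begin{enumerate}
\item\label{item:growth} Each $\lambda_v$ is $O(|\log|t||)$ on sectors where $\arg t$ is bounded.
\item\label{item:pl} If $D=\Delta$ is not a branch divisor, then the local monodromy $\tau$ satisfies $(\tau-1)\VV\subset\CC\delta$, where $\delta$ is the vanishing cycle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The boundary points of $\gamma_s$ depend holomorphically on a root of $t$ and the remaining coordinates. If $D\neq\Delta$, the curves stay smooth and~\eqref{eqn:log} is bounded. If $D=\Delta$, then near the node the family is $zw=t$, and $\Res(\psi/s)$ is a bounded multiple of $dz/z$. On a sector, the chain can be chosen to have bounded length away from the node and length $O(|\log|t||)$ for $|dz/z|$ near it.

(2) By Poincar\'e reducibility, a multiple of any element of $\Lambda$ is represented by a line bundle defined over the splitting field of $E$. This field is unramified along $\Delta$, and the total space $\mathcal C$ is smooth. So the line bundle extends over a neighborhood of a general point of $\Delta$. Writing it as a difference of relatively very ample bundles, we represent it locally by a combination of holomorphic sections that avoid the node. The Picard--Lefschetz formula for homology relative to these sections gives the claim.
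\end{proof}

\begin{lem}\label{lem:nonsplit}
Every nonzero local subsystem of $\VV$ contains $H$.
\end{lem}

\begin{proof}
Since $H$ is irreducible, a subsystem that does not contain $H$ embeds in $E_\CC$. It is then constant on $T$, and its image lies in the kernel of the connecting map $E_\CC\to H^1(T,H)$. This map is the complexification of the corresponding map on $\Lambda$. If it had a kernel, some nonzero $\nu\in\Lambda$ would have a single-valued logarithm $\lambda$ on $T$. For each $n$, the section $\exp(\lambda/n)$ of the finite \'etale cover $[n]^{-1}(\nu)\to T$ is algebraic. So $\nu$ would be infinitely divisible in $A_T(T)$. But $H$ has no invariants on $T$, so $A_T(T)$ is finitely generated by the Lang--N\'eron theorem \cite{LN59}. This is a contradiction.
\end{proof}

\subsection{Differential equations}\label{sec:pde}
The ring $R=\Sym V$ is the coordinate ring of $V^*$. It also acts on functions on $V$ by differential operators $P(\partial)$ with constant coefficients. Let $I\subset R$ be the homogeneous ideal of $S$.

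\begin{lem}\label{lem:pde}
There are a homogeneous $Q\in R$, a section $\psi\in H^0(K_S\otimes\cL)$ and an integer $j\geq 1$ such that, for every nonzero local section $v$ of $\VV$, the function $Q(\partial)\lambda_v(\psi)$ is nonzero and is killed by $I^j$.
\end{lem}

\begin{proof}
Write $s=\sum s_ie_i$ in a basis of $V$, and let $\omega\in H^0(K_S)$. On $\mathcal C$ we have $d_Ss=-\sum e_i\,ds_i$. So integrating the pullback of $\omega$ along the chains $\gamma_s$ gives, up to sign, the $1$-form $\sum\lambda(e_i\omega)\,ds_i$, where $\lambda$ is the function~\eqref{eqn:log}. If $\partial\gamma_s=\sum n_ix_i$, then by Stokes' theorem the differential of this form is $\pm\sum n_ix_i^*\omega$. As $E$ is isotropic, we obtain
\begin{equation}\label{eqn:pde}
\partial_{u'}\lambda_v(u\omega)=\partial_u\lambda_v(u'\omega)\qquad\text{for all }u,u'\in V.
\end{equation}

Let $W\subset H^0(K_S\otimes\cL)$ be the span of the products $u\omega$. Let $\mathcal N$ be the quotient of $R\otimes W$ by the submodule generated by the elements $u'\otimes u\omega-u\otimes u'\omega$. By~\eqref{eqn:pde}, the map $P\otimes\psi\mapsto P(\partial)\lambda_v(\psi)$ factors through $\mathcal N$. If $\xi\neq0$ is in the support of $\mathcal N$, there is a nonzero $\beta\in W^*$ with $\xi(u')\beta(u\omega)=\xi(u)\beta(u'\omega)$. Fixing $u'$ with $\xi(u')=1$ shows that $\beta(u\omega)=c(\omega)\xi(u)$ for some $c\neq0$. Hence $[\xi]\in\Sigma$.

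Choose a homogeneous $Q_0\notin I$ that vanishes on the components of $\Sigma$ other than $S$. By the Nullstellensatz, $(Q_0I)^j$ kills $\mathcal N$ for some $j$. Take $Q=Q_0^j$ and any nonzero $\psi\in W$.

The sections $v$ with $Q(\partial)\lambda_v(\psi)=0$ form a local subsystem. By Lemma~\ref{lem:nonsplit}, it remains to see that it does not contain $H$. Work at a general point of $\Delta$, with node $x$ and local equation $t$. There $dt$ is a nonzero multiple of evaluation at $x$, so $Q(dt)\neq0$, and also $\psi(x)\neq0$. If $\gamma\in H$ meets $\delta$ nontrivially, then
\[\lambda_\gamma(\psi)=\kappa\,\lambda_\delta(\psi)\log t+(\text{holomorphic}),\qquad\kappa\in\CC^*.\]
The function $\lambda_\delta(\psi)$ is holomorphic, and it is nonzero on $\Delta$, where it computes the residue at the node. So $Q(\partial)\lambda_\gamma(\psi)$ is unbounded, and in particular nonzero.
\end{proof}

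For $x\in S$, let $V_x\subset V$ be the space of sections vanishing to order $\geq2$ at $x$. Let $Z\subset S$ be a smooth germ at $x$ of dimension $r\in\{0,1,2\}$. We say that $s_0\in V_x$ is \defi{Morse along $Z$} if both $s_0$ and $s_0|_Z$ have nondegenerate Hessian at $x$. Trivialize $\cL$ near $x$. For $s$ near such an $s_0$, the function $s|_Z$ has a unique critical point $z(s)$ near $x$, and we put
\[t_Z(s)=s(z(s)).\]
This function is homogeneous of degree $1$, and $dt_Z$ is the evaluation $\ev_{z(s)}\in V^*$. The equation $t_Z=0$ says that $C_s$ is tangent to $Z$, or contains $x$ if $r=0$, or is singular near $x$ if $r=2$.

The following proposition is the main step of the proof.

\begin{prop}\label{prop:powers}
Let $t$ be a local equation for a component of $V\setminus U$ at a smooth point $s_0$. Suppose that, for some $v\neq0$ and $0<\alpha_0<1$, the function $t^{-\alpha_0}\lambda_v$ extends holomorphically to a neighborhood of $s_0$. Then
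\begin{enumerate}
\item\label{item:char} $[dt]\in S$ at every point of $\{t=0\}$ near $s_0$, and
\item\label{item:transport} there is no germ $Z$ such that $s_0$ is Morse along $Z$ and $\{t=0\}=\{t_Z=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $Q(\partial)\lambda_v(\psi)$, and apply homogeneous elements of $I$ for as long as a nonzero result is possible. By Lemma~\ref{lem:pde}, this ends with a nonzero function $f$ killed by $I$. Let $k-1$ be the total order of the operator applied to $\lambda_v(\psi)$. Then $f$ is homogeneous of degree $-k$, and $f=t^\alpha h$, where $h$ is holomorphic and not divisible by $t$, and
\begin{equation}\label{eqn:exponent}
\alpha\notin\ZZ,\qquad\alpha+k\geq\alpha_0+1>1.
\end{equation}

Let $P\in I$ be homogeneous of degree $n$, with partial derivatives $P_i$ and $P_{ij}$, and write $[\alpha]_n=\alpha(\alpha-1)\cdots(\alpha-n+1)$. Modulo holomorphic multiples of $t^{\alpha-n+2}$, the function $P(\partial)f$ equals
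\begin{equation}\label{eqn:expansion}
[\alpha]_n\,t^{\alpha-n}P(dt)h+[\alpha]_{n-1}\,t^{\alpha-n+1}\Big(\sum_iP_i(dt)\,\partial_ih+\frac h2\sum_{i,j}P_{ij}(dt)\,\partial_i\partial_jt\Big).
\end{equation}
Since $[\alpha]_n\neq0$, we get $P(dt)=0$ on $\{t=0\}$. This proves~\eqref{item:char}.

For~\eqref{item:transport}, suppose that such a $Z$ exists. We may take $t=t_Z$. Now $P(dt)$ vanishes identically, so the bracket in~\eqref{eqn:expansion} vanishes on $D=\{t=0\}$. We compute it at a point $s\in D$ with $z=z(s)$. Fix coordinates on $Z$, let $B(s)$ be the Hessian matrix of $s|_Z$ at $z(s)$, and let $\nabla$ denote the gradient on $Z$. Put $u=\sum P_i(\ev_z)e_i\in V$. Differentiating the identity $P(\ev_y)=0$ in $y$ once shows that $u\in V_z$. Differentiating it twice along $Z$ gives
\[\sum_{i,j}P_{ij}(\ev_z)\,\nabla e_i\,(\nabla e_j)^{\mathsf T}=-\Hess(u|_Z)\]
at $z$. On the other hand, $\partial_it=e_i(z(s))$ and $\partial_jz(s)=-B^{-1}\nabla e_j$, so $\partial_i\partial_jt=-(\nabla e_i)^{\mathsf T}B^{-1}\nabla e_j$. Therefore
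\[\sum_{i,j}P_{ij}(dt)\,\partial_i\partial_jt=\tr\big(B^{-1}\Hess(u|_Z)\big)=\partial_u\log\det B,\]
where the last equality holds because moving $s$ in the direction $u$ does not move $z(s)$. The vanishing of the bracket now reads
\[\partial_ug=0\qquad\text{for }g=(h\sqrt{\det B})|_D,\]
with $\det B=1$ if $r=0$. As $P$ varies, the vectors $u$ span the conormal space of the cone over $S$ at $\ev_z$, which is $V_z$. So $g$ is locally constant on each affine space $s+V_{z(s)}$. It is also homogeneous of degree $m=r/2-k-\alpha$, and $m<0$ by~\eqref{eqn:exponent}.

Take $s\in D$ close to $s_0$. Write $s=s'+w$, with $s'\in V_{z(s)}$ and $w$ in a fixed complement of $V_x$. Since $s_0\in V_x$, the vector $w$ is small. For $\varepsilon$ near the closed unit disc, the section $s'+\varepsilon w$ lies in $D$ and has the same critical point as $s$, so $g(s'+\varepsilon w)$ is holomorphic in $\varepsilon$. For $\varepsilon$ near $1$ we have
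\[g(s'+\varepsilon w)=g(\varepsilon s'+\varepsilon w)=\varepsilon^mg(s).\]
This identity persists for $0<\varepsilon\leq1$. Letting $\varepsilon\to0$ gives $g(s)=0$. So $t$ divides $h$, a contradiction.
\end{proof}

\subsection{Ramification}\label{sec:ramification}

\begin{lem}\label{lem:branch}
Every branch divisor of $E$ is $Z^\vee$ for a point or a curve $Z\subset S$. In particular, $\Delta$ is not a branch divisor.
\end{lem}

\begin{proof}
At a general point of a branch divisor $D=\{t=0\}$, the local monodromy of $\VV$ has an eigenvector $v$ with eigenvalue $e^{2\pi i\alpha_0}$, where $0<\alpha_0<1$. The function $t^{-\alpha_0}\lambda_v$ is single-valued, and it is holomorphic by Lemma~\ref{lem:local}\eqref{item:growth}. Proposition~\ref{prop:powers}\eqref{item:char} gives $Z:=D^\vee\subset S$, and $D=Z^\vee$ by biduality. A general point of $\Delta$ is Morse along $S$, so $Z\neq S$ by Proposition~\ref{prop:powers}\eqref{item:transport}.
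\end{proof}

\begin{lem}\label{lem:reflection}
Let $s_0$ be Morse along a germ $Z$ of dimension $r\leq1$. Suppose that near $s_0$ the complement of $U$ is $\{t_Zt_S=0\}$, where $\{t_Z=0\}$ is the germ of a branch divisor of $E$ with inertia generator $\sigma$. Then $r=1$ and $\dim(\sigma-1)E=1$.
\end{lem}

\begin{proof}
We first find the local fundamental group of $U$ at $s_0$. Choose coordinates $(z,w)$ on $S$ with $Z=\{w=0\}$, and let $\varphi(w,s)$ be the critical value of $z\mapsto s(z,w)$. Then $t_Z=\varphi(0,s)$, and $t_S$ is the value of $w\mapsto\varphi(w,s)$ at a nondegenerate critical point. Put $a=\partial_w\varphi(0,s)$. As $\cL$ is very ample, $t_Z$ and the $2-r$ components of $a$ have independent differentials at $s_0$. The function $t_Z-t_S$ vanishes to order two along $\{a=0\}$, with nondegenerate Hessian in $a$. By the Morse lemma with parameters, we may arrange that
\[t_Z=b,\qquad t_S=b-a^2\ \ (r=1),\qquad t_S=b-a_1a_2\ \ (r=0),\]
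where $b$ and the components of $a$ are part of a coordinate system.

The local fundamental group is thus generated by meridians $\sigma$ of $\{t_Z=0\}$ and $\tau$ of $\{t_S=0\}$. If $r=1$, they satisfy the tacnode relation $(\sigma\tau)^2=(\tau\sigma)^2$. If $r=0$, they commute: replacing $a_1$ by $a_1/b$ identifies the complement with $\CC^*\times\{a_1a_2\neq1\}$, whose fundamental group is $\ZZ^2$.

The element $\sigma$ is trivial on $H$ and semisimple on $E_\CC$. So for $\zeta\neq1$, its $\zeta$-eigenspaces in $\VV$ and in $E_\CC$ are isomorphic. Let $v\in\VV$ be an eigenvector with eigenvalue $\zeta=e^{2\pi i\alpha_0}$, where $0<\alpha_0<1$. By Lemmas~\ref{lem:branch} and~\ref{lem:local}\eqref{item:pl}, we have $\tau v=v+c(v)\delta$ for a linear form $c$.

We claim that $c(v)\neq0$. Otherwise $t_Z^{-\alpha_0}\lambda_v$ is single-valued on $U$ near $s_0$. By Lemma~\ref{lem:local}\eqref{item:growth} it extends across general points of both divisors, and by Hartogs' theorem it is then holomorphic at $s_0$. This contradicts Proposition~\ref{prop:powers}\eqref{item:transport}.

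It follows that the $\zeta$-eigenspace is a line. Writing $c=c(v)$, we have
\[\sigma\tau v=\zeta v+c\delta,\qquad\tau\sigma v=\zeta v+\zeta c\delta.\]
These differ, so $r=1$. Both generators fix $\delta$, so the tacnode relation gives $(1+\zeta)c=\zeta(1+\zeta)c$. Hence $\zeta=-1$ is the only eigenvalue other than $1$.
\end{proof}

\subsection{Isotropic classes and the kernel}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:isotropic}]
The sum is direct by Lemma~\ref{lem:independence}. Let $E_0$ be the span of the Galois conjugates of an isotropic class, and let $\Gamma_1,\dots,\Gamma_n$ be the curves whose duals are branch divisors of $E_0$. By Maschke's theorem, there is a Galois-stable decomposition
\[E:=E_0+\sum_iE_{\Gamma_i}=E'\oplus\bigoplus_iE_{\Gamma_i}.\]
By Lemmas~\ref{lem:independence} and~\ref{lem:branch}, the branch divisors of $E$ are the $\Gamma_i^\vee$ and finitely many hyperplanes $p_l^\vee$ with $p_l\in S$. We will show that $E'$ has no branch divisors.

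Since $\cL$ is a product of two very ample bundles, $V_x$ has no base point other than $x$, and it surjects onto $\mathfrak m_x^2/\mathfrak m_x^3$. So a general $s_0\in V_x$ is Morse along any given smooth germ at $x$. By Bertini's theorem, away from $x$ the curve $C_{s_0}$ is smooth, is transverse to the $\Gamma_i$, and avoids their singular points and the $p_l$.

Take $x$ general on $\Gamma_i$. Near $s_0$, the union of $\Delta$ and the branch divisors of $E$ is then $\{t_{\Gamma_i}t_S=0\}$. By Lemma~\ref{lem:reflection}, an inertia generator $\sigma$ along $\Gamma_i^\vee$ has $\dim(\sigma-1)E=1$. As $\sigma$ acts nontrivially on $E_{\Gamma_i}$, it acts trivially on $E'$.

So the only possible branch divisors of $E'$ are the $p_l^\vee$. If one of them occurs, take $x=p_l$. Then Lemma~\ref{lem:reflection} applies to $E'$ with $r=0$, which is impossible. By purity and the simple connectedness of $|\cL|$, the Galois action on $E'$ is trivial. Hence $E'\subset A(F)_\QQ$.
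\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $\sum n_ix_i$ is rationally trivial on $S_{\Fb}$, then $\sum n_ix_i^*\omega=0$ for every holomorphic $2$-form $\omega$, by spreading out and applying Mumford's theorem \cite{Mum68}. As $G(C_{\overline\eta})$ surjects onto $\overline G(C_{\overline\eta})$, the space $\overline G(C_{\overline\eta})_\QQ$ consists of isotropic classes. It is also Galois-stable. By Proposition~\ref{prop:isotropic} and Lemma~\ref{lem:independence}, it is the direct sum of its intersection with $A(F)_\QQ$ and those $E_\Gamma$ that it contains. The latter correspond to the $\cL$-constant curves, by Lemma~\ref{lem:constant}.

By Lemma~\ref{lem:sections}, a class in $A(F)_\QQ$ has a multiple represented by some $M\in\Pic(S)$. It lies in the kernel if and only if $nM\cdot\cL=M'\cdot\cL$ on $S_{\Fb}$ for some $n>0$ and $M'\in\Pic^0(S_{\Fb})$. By specialization we may take $M'\in\Pic^0(S)$, and the condition becomes $nM-M'\in N_\cL$. Since $N_\cL\cap\Pic^0(S)$ is finite, we obtain
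\[\overline G(C_{\overline\eta})_\QQ=(N_\cL)_\QQ\oplus\bigoplus_{\Gamma\ \cL\text{-constant}}E_\Gamma.\]
All the curves and line bundles on the right are defined over $k_0$. So the isomorphism $\Fb\cong\CC$ of \S\ref{sec:vg} carries this to the stated decomposition of $\overline G(C)_\QQ\cong G(C)_\QQ$.
\end{proof}

\begin{rem}\label{rem:sharp}
Theorem~\ref{thm:main}\eqref{item:formula} fails for $d=2,3$. Let $S\subset\PP^3$ be very general of degree $e\geq6$, so that the formula predicts rank $0$. Let $C=S\cap X$ for a very general quadric or cubic $X$, and choose lines $\ell,\ell'\subset X$ with different classes. They are rationally equivalent in $\PP^3$, so $(\ell-\ell')|_C\in G(C)$. But $C$ is also very general in $|\cO_X(e)|$, and the proof of Lemma~\ref{lem:sections} shows that $\Pic(X)\to\Pic(C)$ is injective. So this class has infinite order.
\end{rem}

\section{Infinite rank}\label{sec:infinite}

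We now drop Assumption~\ref{assumption} and turn to surfaces of Kodaira dimension $0$ and $1$.

\begin{thm}\label{thm:infinite}
If $p_g(S)>0$ and $S$ is not of general type, then $G(C)$ has infinite rank for every very ample $\cL$ and very general $C\in|\cL|$.
\end{thm}

The proof produces infinitely many pairs of points of $C$ with torsion difference in $\CH_0(S)$, and then applies the Mordell--Lang theorem.

\begin{lem}\label{lem:pairs}
In the setting of Theorem~\ref{thm:infinite}, there are infinitely many pairs of distinct points $x,y\in C$ such that $x-y$ is torsion in $\CH_0(S)$.
\end{lem}

\begin{proof}
For each $n>\deg S$, we construct a surface $Y$, a dominant rational map $h\colon Y\dashrightarrow S$ and an automorphism $\theta$ of $Y$ with the following properties. For general $y\in Y$, the points $h(\theta^iy)$ with $0\leq i<n$ are distinct, and $h(\theta y)-h(y)$ is torsion in $\CH_0(S)$.

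If $S$ is birational to an abelian surface $Y$, take for $\theta$ the translation by a point of order $n$. It acts trivially on $\CH_0(Y)_\QQ$ \cite{Blo76}. Otherwise $S$ is elliptic or birational to a K3 surface, so it is covered by a one-parameter family of curves of geometric genus one \cite[Chapter 13]{Huy16}. Normalize these curves, and make a base change so that their relative Jacobian has a section of order $n$. Let $Y$ be the total space and $\theta$ the translation by this section.

Let $Z_n\subset S\times S$ be the closure of the set of pairs $(h(y),h(\theta y))$. It is an irreducible surface, generically finite over the first factor. Infinitely many of the $Z_n$ are distinct, because translating a very general point by torsion points of different orders gives infinitely many points of $S$.

Consider the variety of triples $(x,x',\Pi)$, where $(x,x')\in Z_n$ is off the diagonal and $\Pi\in|\cL|$ is a hyperplane containing $x$ and $x'$. It is irreducible of dimension $N$. We claim that it dominates $|\cL|$. Since $S$ is not uniruled, the general line $\overline{xx'}$ is not contained in $S$, so these lines form a two-dimensional family. If the claim fails, the image is therefore dense in a hypersurface $X\subset|\cL|$ covered by a two-dimensional family of linear spaces $\PP^{N-2}$. Infinitely many of them pass through a general point of $X$, and they lie in the tangent hyperplane there. So $X$ is that hyperplane, which means that all the lines $\overline{xx'}$ pass through one point $o\in\PP^N$. But then the $n$ points $h(\theta^iy)$ all lie on the line joining $o$ to $h(y)$. This is impossible because $n>\deg S$.

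So the variety of triples is generically finite over $|\cL|$. A very general $C$ thus contains, for every $n$, a pair $(h(y),h(\theta y))\in Z_n$ with $y$ general that lies on no $Z_m\neq Z_n$. This gives infinitely many pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We have $K_C=(K_S\otimes\cL)|_C$ with $K_S$ effective, so the canonical map of $C$ is birational. Hence $C$ is not hyperelliptic and has genus $\geq3$, and the difference map $C\times C\to\Jac(C)$ is injective off the diagonal. Its image $C-C$ generates $\Jac(C)$, so it is not an abelian surface. Nor does it contain a curve of genus one, since such a curve would be birational to a curve in $C\times C$. So $C-C$ contains no translate of a nonzero abelian subvariety.

By the Mordell--Lang theorem \cite{McQ95}, such a subvariety meets every subgroup of finite rank in a finite set. By Lemma~\ref{lem:pairs}, $C-C$ has infinitely many points in the group of elements with a nonzero multiple in $G(C)$. That group has the same rank as $G(C)$, so this rank is infinite.
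\end{proof}

\end{document}
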